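# Exact changeover concentrations in randomly colored Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hybrid Potts model of Schreiber, Cohen, Amir and Haber, each spin has $q_0$ colors with probability $p$ and $q>q_0$ colors otherwise. The order of the transition was predicted to change at some concentration $0<p^*<1$, both on the square lattice and in mean field. Both cases are treated here rigorously. On the square lattice the prediction fails: the latent heat vanishes for every $0<p<1$, so $p^*=0$. In mean field, with $q_0=2$, the complete phase diagram is obtained for every $q$. The changeover is an explicit tricritical point for $q\le6$ and a critical end point for $q\ge7$. A continuous transition followed by a discontinuous one is possible if and only if $q\ge7$. For large $q$, this happens for concentrations between about $1/\ln q$ and $1-4/\ln q$.

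## I. Introduction

The order of the transition in the ferromagnetic Potts model [1] depends on the number of colors $q$. On the square lattice it is continuous for $q\le q_c=4$ and has a latent heat for $q>4$, as found by Baxter [2] and proved in [3]. With mean field (MF) interactions the threshold is $q_c=2$ [4].

The order can also be changed through the entropy alone. Adding enough non-interacting, or invisible, colors makes the transition discontinuous [5,6]. In mean field, with a noninteger number of visible colors between 1 and 2, that model can have a continuous and a discontinuous transition in succession [7,8].

Schreiber, Cohen, Amir and Haber [9] proposed a quenched mechanism, the hybrid Potts (HP) model. Spin $i$ takes values in $\{1,\dots,Q_i\}$, where

$$Q_i=q-(q-q_0)X_i \tag{1}$$

and the $X_i$ are independent Bernoulli variables of mean $p$. Sites with $X_i=1$ and the colors $1,\dots,q_0$ are called *strong*, and the others *weak*.

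They argued that for $q_0\le q_c<q$ the transition is of first order below a concentration $0<p^*<1$. On the square lattice, an energy-entropy argument gave $p^*\sim\ln q/q$, supported by energy histograms at linear size 40. In mean field, they found the second order line within an ansatz and estimated numerically that $0.2<p^*\le0.4$ for $q=6$. For $q=1000$ they observed a *dual transition*, a continuous one followed on cooling by a discontinuous one. They left open whether this occurs for every $q>2$.

We show that the square lattice prediction is false for all $q_0<q$. The mechanism is the rounding effect of Imry, Ma and Wortis [10], proved by Aizenman and Wehr [11] and quantified in [12–14]. Those theorems control the observable conjugate to the disorder. For random bonds this gives the energy [11,14], but in the HP model the conjugate observable is the density of strong colors. The additional step here is a local inequality that bounds the influence of the boundary on the energy by its influence on that density.

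In mean field we find all global minimizers of the free energy, without an ansatz or a Landau expansion. This determines $p^*$ for every $q$ and answers the question on the dual transition.

Section II treats the square lattice and Section III the MF model. Section IV discusses the results. Throughout, $J=k_B=1$ and $0<p<1$.

## II. The standard model

In this section we prove that the nearest neighbor model

$$\mathcal H=-\sum_{\langle i,j\rangle}\delta_{\sigma_i,\sigma_j} \tag{2}$$

has no latent heat. Let $\Lambda\subset\mathbb Z^2$ be a square of side $L$, and let $\mathbb E$ denote the average over $X$.

Cutting $\Lambda$ into independent squares of side $k$ changes $L^{-2}\ln Z_\Lambda$ by $O(1/k+k/L)$. By the law of large numbers, $\psi(\beta)=\lim L^{-2}\ln Z_\Lambda$ therefore exists almost surely and in mean. It is nonrandom and independent of the boundary condition. By convexity, the convergence is locally uniform in $\beta$.

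**Theorem 1.** *For all integers $1\le q_0<q$ and all $0<p<1$, the function $\psi$ is continuously differentiable on $(0,\infty)$. For every compact $I\subset(0,\infty)$ and every $\epsilon>0$ there is $c>0$ such that, almost surely for all large $L$,*

$$\sup_{\beta\in I}\ \mathrm{Prob}_{\Lambda,\beta}\big(|L^{-2}\mathcal H+\psi'(\beta)|>\epsilon\big)\le e^{-cL^2}, \tag{3}$$

*with free, fixed or periodic boundary conditions.*

*Monotonicity.* Let $\tau=0$ denote free boundary conditions, and $\tau=1$ the condition that all exterior spins have color 1. There are $4L$ boundary bonds, so

$$0\le F_\Lambda:=\ln(Z^1_\Lambda/Z^0_\Lambda)\le4\beta L. \tag{4}$$

The Fortuin–Kasteleyn expansion [15] gives a measure on sets $\omega$ of open bonds,

$$\phi^\tau_\Lambda(\omega)\propto(e^\beta-1)^{|\omega|}\prod_CQ(C),\qquad Q(C)=\min_{i\in C}Q_i ,$$

where $C$ runs over clusters. The remaining bonds of $\mathbb Z^2$ are declared closed for $\tau=0$ and open for $\tau=1$, and an infinite cluster is assigned $Q(C)=q_0$. A bond of $\Lambda$ is open with probability $(1-e^{-\beta})\langle\delta_{\sigma_i,\sigma_j}\rangle^\tau_\Lambda$.

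Given all other bonds, the odds that $ij$ is open are $e^\beta-1$ if $i$ and $j$ are already connected. Otherwise they are

$$\frac{e^\beta-1}{\max\{Q(C_i),Q(C_j)\}}.$$

These odds increase with $\omega$, as they do for Potts models in external fields [16].

We use Holley's theorem [17]. It states that two positive measures can be coupled with $\omega\subset\omega'$ if the conditional odds of the first, given any configuration, are at most those of the second, given any larger or equal one. Conditioning on the bonds outside $\Lambda$ gives the stochastic ordering

$$\phi^0_\Lambda\le\phi^0_{\Lambda'}\le\phi^1_{\Lambda'}\le\phi^1_\Lambda\qquad(\Lambda\subset\Lambda'). \tag{5}$$

Let $D_iF_\Lambda$ be the change of $F_\Lambda$ when $X_i$ goes from 0 to 1. This change multiplies $Z^\tau_\Lambda$ by $\phi^\tau_\Lambda[q_0/Q(C_i)]$, computed with $X_i=0$. Since $q_0/Q(C_i)$ increases with $\omega$, (5) gives

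$$0\le D_iF_{\Lambda'}\le D_iF_\Lambda\le\ln(q/q_0)\qquad(i\in\Lambda\subset\Lambda'). \tag{6}$$

*Rounding.* We claim that

$$L^{-2}\sum_{i\in\Lambda}\mathbb E\,D_iF_\Lambda\to0. \tag{7}$$

This is the Aizenman–Wehr step. We carry it out by shifting the law of the disorder, in the spirit of [12].

By (6), $D_iF_\Lambda$ decreases as $\Lambda\uparrow\mathbb Z^2$ to a bounded, translation covariant limit $d_i\ge0$. Put $\delta=\mathbb E d_i$ and $\bar d=L^{-2}\sum_{i\in\Lambda}d_i$. The ergodic theorem gives $\mathbb E(\bar d-\delta)^2\to0$.

Fix $\lambda>0$. For $p\le s\le p+\lambda/L$, let $\mathbb E_s$ refer to concentration $s$ in $\Lambda$ and $p$ outside. The density of this law with respect to the original one has second moment

$$\Big(1+\frac{(s-p)^2}{p(1-p)}\Big)^{L^2}\le e^{\lambda^2/[p(1-p)]}.$$

By the Cauchy–Schwarz inequality, $\mathbb E_s\bar d\to\delta$ uniformly in $s$. Equations (4) and (6) now give

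$$4\beta L\ge\mathbb E_{p+\lambda/L}F_\Lambda-\mathbb E_pF_\Lambda=\int_p^{p+\lambda/L}\sum_{i\in\Lambda}\mathbb E_sD_iF_\Lambda\,ds\ge\lambda L\,(\delta-o(1)).$$

Since $\lambda$ is arbitrary, $\delta=0$.

For fixed $k$, all but $O(kL)$ terms in (7) are bounded, by (6), by the corresponding term for a square of radius $k$ centered at $i$. That term tends to $\delta=0$ as $k\to\infty$, which proves (7).

*From colors to energy.* Let $i$ have all four neighbors in $\Lambda$, and let $j$ be one of them. Write $X^+$ and $X^-$ for the environment $X$ with these five sites made all strong or all weak. We show that

$$\langle\delta_{\sigma_i,\sigma_j}\rangle^1_\Lambda-\langle\delta_{\sigma_i,\sigma_j}\rangle^0_\Lambda\le C\,[F_\Lambda(X^+)-F_\Lambda(X^-)] \tag{8}$$

for every $X$, with $C$ depending only on $\beta,q_0,q$.

The open bonds not incident to $i$ partition the four neighbors into connected blocks $B$. Label each block by the value $Q_B\in\{q_0,q\}$ of its cluster in $X^-$, and call it strong or weak accordingly. Denote this labeled partition by $\Pi$, and its law under $\phi^\tau_\Lambda$ in the environment $X^-$ by $\nu^\tau$.

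Given $\Pi$, color each block independently and uniformly from $\{1,\dots,Q_B\}$. Let $w_X(\Pi)$ be the mean of

$$\mathbf 1\{\text{the neighbors' colors are allowed in }X\}\sum_{\sigma_i\le Q_i}\exp\Big(\beta\sum_{l\sim i}\delta_{\sigma_i,\sigma_l}\Big).$$

Define $w'_X$ in the same way, with a factor $\delta_{\sigma_i,\sigma_j}$ inside the sum, and put $w_\pm=w_{X^\pm}$. Expanding only the bonds not incident to $i$ gives

$$\frac{Z^\tau_\Lambda(X)}{Z^\tau_\Lambda(X^-)}=\nu^\tau\Big[\frac{w_X}{w_-}\Big],\qquad
\langle\delta_{\sigma_i,\sigma_j}\rangle^\tau_\Lambda=\frac{\nu^\tau[w'_X/w_-]}{\nu^\tau[w_X/w_-]}. \tag{9}$$

Clearly $0\le w'_X\le w_X$ and $w_+\le w_X\le w_-$.

Set $y_B=e^{\beta|B|}-1$ and $M=\prod_{B\text{ strong}}(1+y_B/q_0)$. Summing separately over strong and weak values of $\sigma_i$, we find

$$\rho(\Pi):=\frac{w_+}{w_-}=\frac{q_0M}{q_0M+q-q_0}\prod_{B\text{ weak}}\frac{q_0+y_B}{q+y_B}\in\big[(q_0/q)^5,1\big]. \tag{10}$$

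Opening bonds changes $\Pi$ by a sequence of three kinds of moves, and each strictly increases $\rho$:

- Merging two weak blocks replaces two factors smaller than 1 by a factor larger than either.
- Making a weak block strong removes a factor smaller than 1 and increases $M$.
- Merging two strong blocks increases $M$ if $q_0>1$, because $1+(y+y'+yy')/q_0>(1+y/q_0)(1+y'/q_0)$.

If $q_0=1$, all strong blocks have the same color. We then treat them as a single block, so the third move never occurs.

By (5), we can couple $\Pi^0\sim\nu^0$ and $\Pi^1\sim\nu^1$ so that $\Pi^1$ is obtained from $\Pi^0$ by such moves. Let $\eta$ be the probability that they differ. There are finitely many labeled partitions, so for some $c=c(\beta,q_0,q)>0$,

$$F_\Lambda(X^+)-F_\Lambda(X^-)=\ln\frac{\nu^1[\rho]}{\nu^0[\rho]}\ge\nu^1[\rho]-\nu^0[\rho]\ge c\eta .$$

By (9) and (10), the left side of (8) is at most $2(q/q_0)^5\eta$. This proves (8).

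*Differentiability.* Write $F_\Lambda(X^+)-F_\Lambda(X^-)$ as a sum of five increments $D_lF_\Lambda$, each with prescribed values of $X$ on the five sites. Since $D_lF_\Lambda\ge0$, each has mean at most $\min(p,1-p)^{-5}\,\mathbb E D_lF_\Lambda$. Define

$$e^\tau_L(\beta)=L^{-2}\sum_{\langle i,j\rangle\subset\Lambda}\mathbb E\langle\delta_{\sigma_i,\sigma_j}\rangle^\tau_\Lambda .$$

Inequality (8) covers all but $O(L)$ bonds, so (7) gives $e^1_L(\beta)-e^0_L(\beta)\to0$ for every $\beta>0$.

Tiling a square of side $nk$ and using (5), we obtain $e^0_k\le e^0_{nk}\le e^1_k+2/k$. The middle term is the $\beta$ derivative of $(nk)^{-2}\mathbb E\ln Z^0$. Integrate over an interval of $\beta$, let $n\to\infty$, and shrink the interval. Since $e_k^\tau$ is continuous,

$$e^0_k(\beta)\le\psi'(\beta-)\le\psi'(\beta+)\le e^1_k(\beta)+2/k .$$

Letting $k\to\infty$ shows that the convex function $\psi$ is differentiable, and hence continuously differentiable.

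Finally, choose $\gamma>0$ with $|\psi'(\beta\pm\gamma)-\psi'(\beta)|\le\epsilon/2$ on $I$. Since $\langle e^{\mp\gamma\mathcal H}\rangle=Z(\beta\pm\gamma)/Z(\beta)$, Markov's inequality bounds each tail in (3) by $\exp[-L^2(\gamma\epsilon/2-o(1))]$, uniformly on $I$. This proves Theorem 1. ∎

Because (3) is uniform in $\beta$, it also holds at sample-dependent pseudo-critical temperatures. An energy distribution with two separated peaks of nonvanishing weight therefore cannot persist as $L\to\infty$. For $q_0\le4<q$, a latent heat is present only at $p=0$, that is, $p^*=0$.

## III. Mean field model

In this section we derive the phase diagram of

$$\mathcal H_{MF}=-\frac1N\sum_{i<j}\delta_{\sigma_i,\sigma_j}. \tag{11}$$

As in [9], we take $q_0=2$. Put $r=q-2\ge1$. Let $x_j$ be the fraction of spins with color $j$, and let $m=|x_1-x_2|$ be the magnetization in the limit $N\to\infty$. Define $v_t\in(0,1)$ and $p_t$ by

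$$e^{v_t-1}+\frac2r(1-v_t)-\frac52v_t=0,\qquad p_t=\frac{2\,(1-v_te^{1-v_t})}{2+rv_t}. \tag{12}$$

The left side of the first equation is strictly decreasing on $(0,1)$ and changes sign there, so $v_t$ is unique.

**Theorem 2.** *For every $q\ge3$ there are concentrations $0<p^*\le p^{**}<1$ with the following properties.*

*(a) For each $p$ there is $\beta_c$ such that $m=0$ for $\beta<\beta_c$ and $m>0$ for $\beta>\beta_c$. If $p<p^*$, then $m$ jumps at $\beta_c$. If $p>p^*$, then $m\asymp(\beta-\beta_c)^{1/2}$ as $\beta\downarrow\beta_c$.*

*(b) The energy has exactly one jump as a function of $\beta$ if $p<p^{**}$, and none if $p\ge p^{**}$.*

*(c) If $q\le6$, then $p^*=p^{**}=p_t$ and there is no dual transition. The changeover is a tricritical point, with $m\asymp(\beta-\beta_c)^{1/4}$.*

*(d) If $q\ge7$, then $p_t<p^*<p^{**}$. The changeover is a critical end point, where the critical state coexists with an ordered one. The dual transition occurs exactly for $p^*<p<p^{**}$.*

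*(e) As $q\to\infty$,*

$$p^*=\frac1{\ln q}+O\Big(\frac1{\ln^2q}\Big),\qquad p^{**}=1-\frac4{\ln q}+O\Big(\frac1{\ln^2q}\Big). \tag{13}$$

*Reduction to one variable.* If $N_s$ sites are strong, the number of configurations with $n_j$ spins of color $j$ is

$$\frac{(N-N_s)!}{(n_1+n_2-N_s)!\,n_3!\cdots n_q!}\binom{n_1+n_2}{n_1}.$$

Almost surely $N_s/N\to p$. By Stirling's formula, $x$ then concentrates on the minimizers of

$$\Phi(x)=\sum_j\Big(x_j\ln x_j-\frac\beta2x_j^2\Big)+(s-p)\ln(s-p)-s\ln s-(1-p)\ln(1-p) \tag{14}$$

over probability vectors with $s=x_1+x_2\ge p$.

Minimizers are interior, because $x\ln x$ has slope $-\infty$ at zero. Put $y_j=\beta x_j$ and assume $y_1\ge y_2$. Stationarity reads

$$y_1e^{-y_1}=y_2e^{-y_2},\qquad y_je^{-y_j}=(1-p/s)\,y_2e^{-y_2}\quad(j\ge3).$$

If $y_1>y_2$, then $y_2<1$. If $y_1=y_2$, the second variation along $(1,-1,0,\dots,0)$ gives $y_2\le1$.

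Also $y_j\le y_2$ for $j\ge3$. Otherwise, exchanging $x_j$ and $x_2$ would increase $s$ and strictly lower (14). Since $ye^{-y}$ increases on $(0,1]$, all weak colors share a common value $y_j=v<y_2$.

With $u=\beta s$, every minimizer therefore lies on the curve

$$x(u)=\beta^{-1}(a,b,v,\dots,v),\qquad a=\frac u2+t,\quad b=\frac u2-t,\quad v=\frac{\beta-u}r . \tag{15}$$

Here $t=0$ for $u\le2$, while for $u>2$ it is the positive solution of $u=2t\coth t$. The magnetization is $m=2t/\beta$. We may restrict $u$ to $\max(\beta p,\beta-r)<u<\beta$, where $0<v<1$.

Let $g(u)=ae^{-a}=be^{-b}$. Along the curve,

$$h(u,\beta,p):=\beta\frac{d\Phi}{du}=\ln\Big(1-\frac{\beta p}u\Big)+\ln g(u)-\ln v+v. \tag{16}$$

Put $\kappa=-g'/g$, $A=1/(u-\beta p)$ and $G=1/(\beta-u)$. Derivatives at $u=2$ are taken from the right. Then

$$\begin{aligned}
h_u&=A+G-u^{-1}-r^{-1}-\kappa, & h_{uu}&=G^2-A^2+u^{-2}-\kappa',\\
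h_{uuu}&=2A^3+2G^3-2u^{-3}-\kappa'', & h_\beta&=-pA-G+r^{-1}<0 .
\end{aligned}\tag{17}$$

*Bounds on $\kappa$.* For $u<2$ we have $\kappa=\frac12-\frac1u<0$. For $u\ge2$ we show that

$$\kappa(2)=\tfrac34,\quad\kappa'(2)=\tfrac1{40},\quad\tfrac34\le\kappa<1,\quad0<\kappa'<\tfrac16,\quad\kappa''<\tfrac18. \tag{18}$$

Let $z=ab=t^2/\sinh^2t\in(0,1]$ and $\mu=2\kappa-1$. Since $u=2+\frac23t^2+\cdots$ is analytic in $t^2$, both $z$ and $g=\sqrt z\,e^{-u/2}$ are analytic on $[2,\infty)$.

Differentiating $g=ae^{-a}=be^{-b}$ gives $a'=\kappa a/(a-1)$ and $b'=\kappa b/(b-1)$. From $a'+b'=1$ and $z=g^2e^u$ we get

$$\mu=\frac{u-2}{u-2z}\in(0,1),\qquad z'=-z\mu,\qquad\mu(2)=\tfrac12 . \tag{19}$$

Hence $(u-2)\mu'=\mu-\mu^2-2z\mu^3$. Two further differentiations give

$$(u-2)\mu''+(2\mu+6z\mu^2)\mu'=2z\mu^4, \tag{20}$$

$$(u-2)\mu'''+(1+2\mu+6z\mu^2)\mu''=14z\mu^3\mu'-(2+12z\mu)\mu'^2-2z\mu^5. \tag{21}$$

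Since $z\mu\le1$, the right side of (21) is at most $14z\mu\,\mu'(\mu^2-\mu')-2z\mu^5\le\frac32z\mu^5$.

Suppose a smooth function $y$ satisfies $(u-2)y'+\alpha y<c\,\alpha$ on $[2,\infty)$, where $\alpha(u)>0$ and $c$ is constant. Then $y<c$. Indeed, this holds at $u=2$, and at a first point with $y=c$ we would have $y'<0$, which is impossible.

Applied to (20) with $y=\pm\mu'$, this gives $0<\mu'<\frac13$. Applied to (21) with $y=\mu''$, it gives $\mu''<\frac14$. At $u=2$, (20) gives $\mu'(2)=\frac1{20}$. This proves (18).

*The spinodal.* For given $u$, the equation $h=0$ is equivalent to

$$p=\frac{u\,[1-ve^{-v}/g(u)]}{u+rv},\qquad0<v<b. \tag{22}$$

The right side decreases from 1 to 0 in $v$, with negative derivative. So each $u>0$ is stationary at exactly one inverse temperature, $B_p(u)=u+rv$. The curve $\beta=B_p(2)$ is the second order line found in [9].

We have $B_p'=-K/h_\beta$, so $B_p'$ has the sign of

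$$K(u,p):=h_u\big|_{\beta=B_p(u)}=\frac1u\Big(\frac{ge^v}v-1\Big)+\frac1r\Big(\frac1v-1\Big)-\kappa . \tag{23}$$

For $u<2$, $K$ is positive. At fixed $u$, (23) has negative derivative in $v$, so $K_p>0$. As $p$ goes from 0 to 1, $K$ increases from

$$K_0(u)=\frac1r\Big(\frac1b-1\Big)-\kappa$$

to $+\infty$.

Now $K_0(2)=-\frac34$, and $K_0\to\infty$ as $u\to\infty$. At any zero of $K_0$ in $(2,\infty)$, (18) gives

$$K_0'=\frac{\kappa}{rb(1-b)}-\kappa'=\frac{\kappa^2}{(1-b)^2}-\kappa'>0 .$$

So $K_0<0$ exactly on an interval $[2,u_0)$. On this interval, $K(u,P(u))=0$ defines a smooth function $P$ with values in $(0,1)$, and $P(u)\to0$ as $u\to u_0$. We have shown that

$$B_p'(u)<0\iff 2\le u<u_0\ \text{ and }\ p<P(u). \tag{24}$$

Setting $u=2$ in (22) and (23) gives $P(2)=p_t$.

The key fact is that every critical point of $P$ is a nondegenerate maximum. On the curve $p=P(u)$ we have $B_p'=0$, so $K_u=h_{uu}$ and

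$$P'=-h_{uu}/K_p. \tag{25}$$

If $P'=0$, then also $B_p''=0$. Hence $K_{uu}=h_{uuu}$ and $P''=-h_{uuu}/K_p$.

Because $h_u=0$, the positive numbers $A-1/u$ and $G$ have sum $\kappa+1/r>\frac34$. Therefore

$$h_{uuu}\ge2(A-1/u)^3+2G^3-\kappa''>\tfrac12\big(\tfrac34\big)^3-\tfrac18>0,$$

and $P''<0$, as claimed.

It follows that $P$ is strictly decreasing if $P'(2)<0$. If $P'(2)>0$, it increases up to a single point $\hat u>2$ and then decreases.

*The threshold in $q$.* At $u=2$ and $p=p_t$, we have $A+G=\frac54+\frac1r$ and $A/G=\theta:=\frac r2e^{v_t-1}$. By (17), (18) and (25), $P'(2)$ has the sign of

$$W-\frac9{40},\qquad W=\Big(\frac54+\frac1r\Big)^2\,\frac{\theta-1}{\theta+1}.$$

We bound $v_t$ by inserting test values in (12).

- For $r=1,2$ we have $\theta<1$, so $W<0$.
- For $r=3,4$, the bound $e^{-0.6}<0.55$ gives $v_t<0.4$ and $\theta<1.1$. So $W<(19/12)^2/21<9/40$.
- For $r=5$, the bound $e^{-0.69}>\frac12$ gives $v_t>0.31$ and $\theta>\frac54$. So $W>1.45^2/9>9/40$.
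- For $r\ge6$, the bound $e^{-5/6}>0.43>\frac5{12}$ gives $v_t>\frac16$ and $\theta>0.215\,r$. So $W>2\cdot0.29/2.29>9/40$ for $r=6$, and $W>(5/4)^2/5>9/40$ for $r\ge7$.

Thus $P'(2)<0$ for $q\le6$, and $P'(2)>0$ for $q\ge7$. We set $p^{**}=\max P$.

*Counting the transitions.* Let $u$ and $u'$ be global minimizers at $\beta<\beta'$. They are distinct, because $B_p(u)\ne B_p(u')$. If $u'<u$, then $[u',u]$ is admissible at all inverse temperatures in $[\beta,\beta']$. Minimality and $h_\beta<0$ would give

$$0\ge\int_{u'}^uh(\xi,\beta,p)\,d\xi>\int_{u'}^uh(\xi,\beta',p)\,d\xi\ge0,$$

a contradiction.

So the minimizer $u(\beta)$ is strictly increasing. It runs from 0 to $\infty$, since $\beta p<u<\beta$. It therefore passes the level 2 at a single point, which is $\beta_c$.

At a jump, both one-sided limits $u_-<u_+$ are minimizers by continuity of $\Phi$, so $B_p(u_-)=B_p(u_+)$. If $p\ge p^{**}$, then $B_p$ is strictly increasing and there is no jump.

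If $p<p^{**}$, the set $\{u>2:P(u)>p\}$ is a single interval $(u_1,u_2)$. It contains no minimizer, since $K<0$ there. On each of $(0,u_1]$ and $[u_2,\infty)$, the function $B_p$ is strictly increasing. Hence there is exactly one jump, and

$$u_-\le u_1<u_2\le u_+ .$$

The energy per spin is $-(a^2+b^2+rv^2)/(2\beta^2)$. At fixed $\beta$, the $u$ derivative of $a^2+b^2+rv^2$ is at least $u-2v$. This is positive for $u\ge u_-$, since $v<b\le u/2$ at $u_-$. So the jump carries a latent heat, which proves (b).

For $q\le6$, we have $p^{**}=p_t$. If $p<p_t$, then $u_1=2$, so the jump occurs at $\beta_c$. If $p>p_t$, then $B_p'(2)>0$. If $p=p_t$, then $B_p'(2)=0$ and $B_p''(2)=-h_{uu}/h_\beta>0$. Since $m\asymp(u-2)^{1/2}$, this proves (a) and (c) for $q\le6$.

*The critical end point.* Let $q\ge7$. Let $S$ be the set of $p$ for which $u=2$ is a global minimizer at $\beta=B_p(2)$. This set is closed in $(0,1)$ and contains $[p^{**},1)$.

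If $p\le p_t$, then $B_p$ decreases just to the right of 2. Hence $h(u,B_p(2),p)<0$ there, and $p\notin S$. Thus $p^*:=\min S$ satisfies $p_t<p^*\le p^{**}$. For $p<p^*$ the minimizer never equals 2, so $m$ jumps at $\beta_c$.

Now take $p>p^*$, and put $\beta=B_p(2)$ and $\beta^*=B_{p^*}(2)$. On this line $\beta=2+rv$ and $\beta p=2(1-ve^{1-v})$, with $v$ decreasing in $p$. So $\beta<\beta^*$ and $\beta p>\beta^*p^*$. By (17),

$$h_u(u,\beta,p)>h_u(u,\beta^*,p^*)\qquad(2<u<\beta).$$

Both functions $h$ vanish at $u=2$. Integrating twice gives

$$\int_2^uh(\xi,\beta,p)\,d\xi>\int_2^uh(\xi,\beta^*,p^*)\,d\xi\ge0 .$$

There is no stationary point below 2 at this $\beta$, so $u=2$ is the unique minimizer. The ordering is therefore continuous, and its exponent is $\frac12$ because $B_p'(2)>0$.

Finally, let $p\uparrow p^*$ along $\beta=B_p(2)$. The minimizers are not equal to 2, and $B_p$ is injective on $(0,u_1]$. They must therefore satisfy $u\ge u_2>\hat u$. In the limit we obtain a minimizer $u_+\ge\hat u$ that coexists with $u=2$ at $p^*$. By (b), $p^*<p^{**}$.

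For $p^*<p<p^{**}$, the unique jump has $u_+>2$ and does not occur at $\beta_c$. It therefore occurs at a lower temperature. This proves (a) and (d) for $q\ge7$.

The proof also gives the equations satisfied by the two special points:

$$\begin{aligned}
p^*:&\quad h(2)=h(u_+)=\int_2^{u_+}h(\xi)\,d\xi=0,\\
p^{**}:&\quad h(\hat u)=h_u(\hat u)=h_{uu}(\hat u)=0 .
\end{aligned}\tag{26}$$

*Large $q$.* At $p^{**}$, equations (16), (17) and (26) give, with $u=\hat u$,

$$A+G=\kappa+\frac1u+\frac1r,\qquad A^2-G^2=\frac1{u^2}-\kappa',\qquad\frac gu=\frac{A}{rG}\,e^{-v}. \tag{27}$$

By (18), $\frac34\le A+G\le2$ and $|A^2-G^2|\le\frac14$. So $|A-G|\le\frac49(A+G)$, and both $A$ and $G$ are of order 1.

Since $g/u=(a/u)e^{b-u}\asymp e^{-u}$, we obtain $\hat u=\ln q+O(1)$ and $z=O(\ln^2q/q)$. By (19), $\kappa=1-1/u+O(z)$ and $\kappa'=1/u^2+O(z)$. Then (27) shows that $A$ and $G$ both equal $\frac12+O(\ln^2q/q)$. Consequently

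$$\beta(1-p^{**})=A^{-1}+G^{-1}=4+O(\ln^2q/q),\qquad\beta=\hat u+G^{-1}=\ln q+O(1).$$

This is the second formula in (13).

At $p^*$, the minimizer $u=2$ has $\beta x_j\le1$ for all $j$, and its entropy is at most $\ln q$. So $\min\Phi\ge-\ln q-\frac12$. The monochromatic state has $\Phi=-\beta/2$, which forces $\beta\le2\ln q+1$. Equation (22) then gives $\beta p^*=2+O(\ln q/q)$.

At the other minimizer, $h_u\ge0$ gives $A+G\ge\frac34$. For large $q$ we have $A\le1/(\hat u-2)\le\frac14$, so $\beta-u_+\le2$. The entropy of this state is thus at most $\ln3+(2/\beta)\ln r$. This is $O(1)$, because $\beta>\hat u$. Hence $\min\Phi\ge-\beta/2-O(1)$.

On the other hand, coloring the weak sites uniformly with weak colors shows that $\min\Phi\le-(1-p^*)\ln r$. This equals $-\ln q+O(1)$, since $p^*<2/\hat u$. Thus $\beta=2\ln q+O(1)$, which gives the first formula in (13) and completes the proof of Theorem 2. ∎

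For $q=3,4,5,6$, formula (12) gives $p^*\approx0.085,\ 0.151,\ 0.187,\ 0.205$. The last value lies within the numerical bracket of [9]. In particular, the case $q=6$, $p=0.2$, left undecided there, has a single first order transition and no hidden continuous one.

## IV. Summary and discussion

On the square lattice, any positive concentration of strong sites removes the latent heat. The estimate $p^*\sim\ln q/q$ of [9] assigns the average concentration of strong sites to every compact cluster. However, the number of strong sites in a region of side $L$ fluctuates by order $L$, which is also the order of the cost of its boundary. The proof of (7) rests on these fluctuations. The two-phase histogram reported in [9] at $p=0.05$ is therefore a finite size effect.

Theorem 1 concerns the energy, which is the diagnostic used for the square lattice in [9]. We have not proved that the lattice magnetization is continuous at the ordering temperature, and we have not estimated the size at which the two peaks merge.

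In mean field the changeover exists and is unique for every $q\ge3$. For $q\le6$, the first and second order lines join at the tricritical point (12). For $q\ge7$, the second order line ends on the first order line, which continues into the ordered phase up to $p^{**}$. The dual transition therefore needs at least seven colors. By (13), it occurs at every fixed concentration $0<p<1$ once $q$ is large enough.
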